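\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,textwidth=145mm,textheight=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\T}{\mathbb{T}}

\title{The Fell compactification and the choice of a Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The full and the reduced $C^{*}$-algebra of a second countable
  locally compact groupoid are shown to be independent, up to
  isomorphism, of the choice of a Haar system. The groupoid need not
  be Hausdorff: its test functions become continuous on the Fell
  compactification, and this allows us to regularise them uniformly.
\end{abstract}

\section{Introduction}

In \cite{renault}, Renault associated $C^{*}$-algebras to a locally
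compact groupoid together with a Haar system. Unlike a Haar measure, a
Haar system is far from unique, and two of them can be mutually
singular on every fibre. Muhly, Renault and Williams \cite{mrw} proved
that different choices lead to Morita equivalent $C^{*}$-algebras; see
\cite{renault87,mw} for non-Hausdorff groupoids and \cite{tu,sw} for
reduced algebras. Whether these algebras are \emph{isomorphic} has, to
our knowledge, remained open. It is known that they are if the
groupoid is transitive \cite{mrw} or if both algebras happen to be
stable \cite{bgr}. Buneci \cite{buneci} discusses the problem and
solves it for a variant of the groupoid $C^{*}$-algebra when the orbit
space is proper.

We show that the answer is positive for every second countable locally
compact groupoid, Hausdorff or not, and for the full as well as the
reduced algebra (Theorem \ref{theorem:main}). The result extends to
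twisted algebras and to full crossed products, and it fails without
second countability.

The proof rests on a criterion for two Hilbert modules to be
isomorphic. To apply it, we regularise test functions by convolution
with respect to one Haar system and measure the error with respect to
the other, so the approximation has to be uniform. On a non-Hausdorff
groupoid, the test functions are discontinuous. Here we use the idea
of Timmermann \cite{timmermann} to pass to the Fell compactification,
where they are continuous and where the regular representation becomes
a continuous field of Hilbert spaces. This idea has recently been
applied to ideals and amenability in the \'etale case \cite{bghl,hume}.
The rest of this section collects the tools.

\paragraph{The Fell compactification}
We keep the terminology of \cite{timmermann}: a set is
\emph{quasi-compact} if each open cover has a finite subcover,
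\emph{compact} if it is also Hausdorff, and a space $X$ is
\emph{locally compact} if each of its points has a compact
neighbourhood. A net in such a space is \emph{primitive} if it
converges to each of its cluster points. By \cite{fell}, the limit
sets of primitive nets form a compact Hausdorff space $\frakK X$. The
singletons form a dense subset of $\frakK X$, which we identify with
the set $X$, and a net in $X$ converges to $A$ in $\frakK X$ precisely
when it is primitive and has the limit set $A$. We write $\frakH X =
\frakK X \setminus \{\emptyset\}$.

Let $C_{c}(X)$ be the linear span of the spaces $C_{c}(U)$, where $U
\subseteq X$ is open and Hausdorff and functions are extended by zero.
Although $f \in C_{c}(X)$ need not be continuous on $X$, the formula
\[
  \tilde f(A) = \sum_{x \in A} f(x)
\]
extends it to a continuous function on $\frakK X$ whose support is a
compact subset of $\frakH X$ \cite[Section 3]{timmermann}.

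\paragraph{Haar systems}
Unless stated otherwise, $G$ is a second countable locally compact
groupoid whose unit space $G^{0}$ is Hausdorff and whose range and
source maps $r,s$ are open. We refer to \cite{khoshkam,mw} for the
facts recalled below. The fibres $G^{x} = r^{-1}(x)$ and
$G_{x}=s^{-1}(x)$ are closed and Hausdorff, and functions in
$C_{c}(G)$ are continuous on each of them. A \emph{Haar system} is a
family $\lambda=(\lambda^{x})_{x \in G^{0}}$ of Radon measures such
that $\lambda^{x}$ has support $G^{x}$, left translation by $\gamma$
carries $\lambda^{s(\gamma)}$ to $\lambda^{r(\gamma)}$, and the
function $\lambda(f) \colon x \mapsto \int f \, d\lambda^{x}$ lies in
$C_{c}(G^{0})$ for all $f \in C_{c}(G)$. It turns $C_{c}(G)$ into a
normed $*$-algebra, where
\begin{gather*}
  (f \ast_{\lambda} g)(\eta) = \int f(\gamma) g(\gamma^{-1}\eta) \,
  d\lambda^{r(\eta)}(\gamma), \qquad
  f^{*}(\eta) = \overline{f(\eta^{-1})}, \\
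  \|f\|_{\lambda} = \sup_{x \in G^{0}} \max\Big\{ \int |f| \,
  d\lambda^{x}, \int |f^{*}| \, d\lambda^{x} \Big\}.
\end{gather*}
The completion for the largest $C^{*}$-norm below $\|\cdot\|_{\lambda}$
is $C^{*}(G,\lambda)$. If $Q \subseteq G$ is quasi-compact, then some
non-negative $h \in C_{c}(G)$ is at least $1$ on $Q \cup Q^{-1}$, and
therefore
\begin{align} \label{eq:uniform}
  \|f\|_{\lambda} \leq \|\lambda(h)\|_{\infty} \|f\|_{\infty}
  \quad \text{for all } f \in C_{c}(G) \text{ that vanish outside } Q.
\end{align}

Denote by $Y$ the closure of $G^{0}$ in $\frakH G$. The formula
\[
  \langle f \odot a | g \odot b \rangle_{\lambda} = \overline{a} \cdot
  (f^{*} \ast_{\lambda} g)^{\sim}|_{Y} \cdot b
\]
defines a $C_{0}(Y)$-valued form on the algebraic tensor product
$C_{c}(G) \odot C_{0}(Y)$. Its value at $x \in G^{0}$ is the inner
product of $a(x)f$ and $b(x)g$ in $L^{2}(G_{x},\lambda_{x})$, where
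$\lambda_{x}$ is the image of $\lambda^{x}$ under inversion. Since
$G^{0}$ is dense in $Y$, the form is positive semi-definite. It yields
a Hilbert $C_{0}(Y)$-module $L^{2}(G,\lambda)$, on which left
convolution defines a representation $L_{\lambda}$ of
$C^{*}(G,\lambda)$. Again by density, $\|L_{\lambda}(f)\|$ is the
supremum of the norms of the convolution operators on the spaces
$L^{2}(G_{x},\lambda_{x})$. Thus, the image of $L_{\lambda}$ is the
reduced algebra $C^{*}_{r}(G,\lambda)$. This is the regular
representation of Khoshkam and Skandalis \cite{khoshkam}, with the
description of $Y$ given in \cite{timmermann}.

\paragraph{Isomorphisms of Hilbert modules}
We need two facts about an adjointable operator $T \colon E \to F$
between Hilbert modules \cite[Propositions 3.7 and 3.8]{lance}: the
ranges of $T$ and $TT^{*}$ have the same closure, and if $T$ and
$T^{*}$ have dense range, then there is a unitary $E \to F$. In the
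next lemma, no bound is imposed on the norms of the operators
$S_{i,k}$. The use of a weighted generating sequence is borrowed from
the proof of Kasparov's stabilisation theorem by Mingo and Phillips
\cite{mp}.

\begin{lemma} \label{lemma:modules}
  For $i=0,1$, let $E_{i}$ be a Hilbert module over a $C^{*}$-algebra
  $C$ and let $(\xi_{i,n})_{n}$ be a sequence in $E_{i}$ with dense
  linear span. Suppose that, whenever $\{i,j\}=\{0,1\}$, there is a
  sequence of adjointable operators $S_{i,k} \colon E_{i} \to E_{j}$
  such that
  \[
    \lim_{k \to \infty} S_{i,k}\xi_{i,n} = \xi_{j,n}
    \quad \text{for every } n.
  \]
  Then there exists a unitary $E_{0} \to E_{1}$.
\end{lemma}
\begin{proof}
  Convergent sequences are bounded, so $c_{n} = \sup_{i,k}
  \|S_{i,k}\xi_{i,n}\|$ is finite, and it bounds $\|\xi_{0,n}\|$ and
  $\|\xi_{1,n}\|$. The hypotheses persist if we multiply $\xi_{0,n}$
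  and $\xi_{1,n}$ by the same positive number. We may therefore assume
  that $\sum_{n} c_{n} < \infty$. Then
  \[
    T_{i} \colon \ell^{2}(C) \to E_{i}, \quad (a_{n})_{n} \mapsto
    \sum_{n} \xi_{i,n} a_{n},
  \]
  is a norm-convergent sum of adjointable operators and hence
  adjointable. Its range is dense because $\xi_{i,n}$ lies in the
  closure of $\xi_{i,n}C$.

  Let $\{i,j\}=\{0,1\}$. We have
  \[
    \|S_{i,k}T_{i} - T_{j}\| \leq \sum_{n} \|S_{i,k}\xi_{i,n} -
    \xi_{j,n}\|.
  \]
  The $n$th summand is at most $2c_{n}$ and tends to $0$ as $k \to
  \infty$, so the sum tends to $0$. Taking adjoints, we get $T_{j}^{*}
  = \lim_{k} T_{i}^{*}S_{i,k}^{*}$. Consequently, $T_{j}^{*}E_{j}$ is
  contained in the closure of $T_{i}^{*}E_{i}$, and
  \[
    \overline{T_{j}T_{i}^{*}E_{i}} \supseteq
    \overline{T_{j}T_{j}^{*}E_{j}} = \overline{T_{j}\ell^{2}(C)} =
    E_{j}.
  \]
  Thus both $T_{1}T_{0}^{*} \colon E_{0} \to E_{1}$ and its adjoint
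  have dense range.
\end{proof}

\section{Application to Haar systems}

Let $\lambda_{0}$ and $\lambda_{1}$ be Haar systems on $G$. We
abbreviate $\ast_{\lambda_{i}}$ to $\ast_{i}$ and put $\|f\|_{I} =
\max\{\|f\|_{\lambda_{0}},\|f\|_{\lambda_{1}}\}$. For $f \in C_{c}(G)$
and $i,j \in \{0,1\}$, denote by $f_{ij}$ the $2 \times 2$-matrix with
entry $f$ at position $(i,j)$ and zeros elsewhere. The rules
\begin{align} \label{eq:matrices}
  f_{ij}\,g_{kl} = \delta_{jk} (f \ast_{j} g)_{il}, \qquad
  (f_{ij})^{*} = (f^{*})_{ji}
\end{align}
make the span $\mathcal{D}$ of these matrices into a $*$-algebra.
Indeed, $\mathcal{D}$ is the convolution algebra of the product of $G$
with the pair groupoid of $\{0,1\}$, for the Haar system given by
$\lambda_{j}$ on the arrows $(\gamma,i,j)$.

We use Renault's equivalence theorem \cite{renault87} in the form of
\cite[Theorem 5.5]{mw}, applied to $G$ as an equivalence between
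$(G,\lambda_{0})$ and $(G,\lambda_{1})$. It says that $C_{c}(G)$, with
the actions and inner products that \eqref{eq:matrices} defines on the
upper right corner, completes to an imprimitivity bimodule between
$C^{*}(G,\lambda_{0})$ and $C^{*}(G,\lambda_{1})$. The linking algebra
$D$ of this bimodule is a $C^{*}$-completion of $\mathcal{D}$. The
diagonal matrix units $p_{0},p_{1} \in M(D)$ are complementary full
projections, and $f \mapsto f_{ii}$ identifies $C^{*}(G,\lambda_{i})$
with $p_{i}Dp_{i}$. Since $\|f_{ij}\|^{2} = \|(f^{*} \ast_{i}
f)_{jj}\| \leq \|f^{*} \ast_{i} f\|_{\lambda_{j}} \leq \|f\|_{I}^{2}$,
we have
\begin{align} \label{eq:norm}
  \|f_{ij}\| \leq \|f\|_{I} \quad \text{for all } f \in C_{c}(G)
  \text{ and } i,j \in \{0,1\}.
\end{align}

\begin{theorem} \label{theorem:main}
  Let $G$ be a second countable locally compact groupoid, not
  necessarily Hausdorff, with Haar systems $\lambda_{0}$ and
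  $\lambda_{1}$.
  \begin{enumerate}
  \item There exists $v \in M(D)$ with $v^{*}v=p_{0}$ and
    $vv^{*}=p_{1}$, and hence an isomorphism
    \[
      \Phi \colon C^{*}(G,\lambda_{0}) \to C^{*}(G,\lambda_{1}), \quad
      a \mapsto vav^{*}.
    \]
    Another choice of $v$ changes $\Phi$ only by conjugation with a
    unitary multiplier.
  \item There exists a unitary $V \colon L^{2}(G,\lambda_{0}) \to
    L^{2}(G,\lambda_{1})$ such that $VL_{\lambda_{0}}(a)V^{*} =
    L_{\lambda_{1}}(\Phi(a))$ for all $a \in C^{*}(G,\lambda_{0})$. In
    particular, $\Phi$ descends to an isomorphism
    $C^{*}_{r}(G,\lambda_{0}) \to C^{*}_{r}(G,\lambda_{1})$.
  \end{enumerate}
\end{theorem}

We prepare the proof with four lemmas. The first one says that
functions in $C_{c}(G)$, continuous or not, are uniformly continuous
with respect to left translations.

\begin{lemma} \label{lemma:uniform}
  For each $f \in C_{c}(G)$ and $\epsilon > 0$, there is an open set
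  $W \subseteq G$ containing $G^{0}$ such that $|f(\gamma^{-1}\eta) -
  f(\eta)| \leq \epsilon$ for all $\gamma \in W$ and $\eta \in
  G^{r(\gamma)}$.
\end{lemma}
\begin{proof}
  Otherwise, there are a unit $x$, a net $(\gamma_{\nu})_{\nu}$
  converging to $x$, and elements $\eta_{\nu} \in G^{r(\gamma_{\nu})}$
  such that $\zeta_{\nu} = \gamma_{\nu}^{-1}\eta_{\nu}$ satisfies
  $|f(\zeta_{\nu}) - f(\eta_{\nu})| > \epsilon$ for all $\nu$. As
  $\frakK G$ is compact, we can pass to a subnet along which
  $(\eta_{\nu})_{\nu}$ and $(\zeta_{\nu})_{\nu}$ converge in $\frakK
  G$. Thus, these nets are primitive, with limit sets $A$ and $B$,
  say.

  Let $\eta \in A$. Since $G^{0}$ is Hausdorff, $r(\eta) = \lim_{\nu}
  r(\gamma_{\nu}) = x$. Hence $(\zeta_{\nu})_{\nu}$ converges in $G$
  to $x^{-1}\eta=\eta$, that is, $\eta \in B$. The same argument,
  applied to $\eta_{\nu} = \gamma_{\nu}\zeta_{\nu}$, gives $B
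  \subseteq A$. So $A=B$, and by continuity of $\tilde f$, both
  $f(\eta_{\nu})$ and $f(\zeta_{\nu})$ tend to $\tilde f(A)$, which is
  impossible.
\end{proof}

Approximate units of the following kind are standard
\cite{renault,mrw,mw}. What matters for us is that they remain
effective when the error is measured with a second Haar system.

\begin{lemma} \label{lemma:smoothing}
  Let $F \subseteq C_{c}(G)$ be finite, $i \in \{0,1\}$ and $\delta >
  0$. Then there exists $\phi \in C_{c}(G)$ such that $\|\phi \ast_{i}
  f - f\|_{\infty} \leq \delta$ and $\|\phi \ast_{i} f - f\|_{I} \leq
  \delta$ for all $f \in F$.
\end{lemma}
\begin{proof}
  Choose a non-empty quasi-compact set $Q$ outside of which all $f \in
  F$ vanish, and a quasi-compact set $N \subseteq G$ whose interior
  contains the compact set $K=r(Q)$. The composable pairs form a
  closed subset of $N \times Q$ because $G^{0}$ is Hausdorff. Hence
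  $NQ$ is quasi-compact, and it contains $Q$.

  Let $\epsilon > 0$. By Lemma \ref{lemma:uniform}, there is an open
  set $W$ with $K \subseteq W \subseteq N$ such that
  $|f(\gamma^{-1}\eta) - f(\eta)| \leq \epsilon$ for all $f \in F$,
  $\gamma \in W$, $\eta \in G^{r(\gamma)}$. For each $x \in K$, pick
  an open Hausdorff set $U_{x}$ with $x \in U_{x} \subseteq W$ and a
  non-negative $\psi_{x} \in C_{c}(U_{x})$ with $\psi_{x}(x) > 0$. The
  continuous function $\lambda_{i}(\psi_{x})$ is positive at $x$
  because $\lambda_{i}^{x}$ has full support. By compactness, some
  finite sum $\psi$ of the $\psi_{x}$ satisfies $\lambda_{i}(\psi)
  \geq c$ on $K$ for a constant $c>0$. Put
  \[
    \phi(\gamma) = \frac{\psi(\gamma)}{\max\{c,
      \lambda_{i}(\psi)(r(\gamma))\}}.
  \]
  Then $\phi \in C_{c}(G)$ is non-negative and vanishes outside $W$,
  and $\lambda_{i}(\phi)$ is at most $1$ on $G^{0}$ and equal to $1$
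  on $K$.

  Let $f \in F$ and $\eta \in G$. Since $r(\eta) \in K$ or
  $f(\eta)=0$, we have $f(\eta) = \lambda_{i}(\phi)(r(\eta))f(\eta)$,
  and therefore
  \[
    |(\phi \ast_{i} f)(\eta) - f(\eta)| \leq \int \phi(\gamma) \,
    |f(\gamma^{-1}\eta) - f(\eta)| \, d\lambda_{i}^{r(\eta)}(\gamma)
    \leq \epsilon.
  \]
  Moreover, $\phi \ast_{i} f - f$ vanishes outside $NQ$, and this set
  does not depend on $\epsilon$. The claim follows for small
  $\epsilon$ from \eqref{eq:uniform}, applied to $\lambda_{0}$ and to
  $\lambda_{1}$.
\end{proof}

\begin{lemma} \label{lemma:sequences}
  There are sequences $(f_{n})_{n}$, $(\phi_{0,k})_{k}$ and
  $(\phi_{1,k})_{k}$ in $C_{c}(G)$ such that the span of the $f_{n}$
  is $\|\cdot\|_{I}$-dense and $\lim_{k} \|\phi_{i,k} \ast_{i} f_{n} -
  f_{n}\|_{I} = 0$ for all $i$ and $n$.
\end{lemma}
\begin{proof}
  Cover $G$ by countably many open Hausdorff sets $U_{m}$. If $U$ is
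  open and Hausdorff and $f \in C_{c}(U)$, then a partition of unity
  on $U$ writes $f$ as a finite sum of functions in the spaces
  $C_{c}(U \cap U_{m})$. So the $C_{c}(U_{m})$ span $C_{c}(G)$. Each
  $U_{m}$ is exhausted by a sequence of compact sets, and the
  continuous functions on $U_{m}$ supported in one of them form a
  separable space for the uniform norm. In view of
  \eqref{eq:uniform}, $C_{c}(G)$ is separable for $\|\cdot\|_{I}$.
  Let $(f_{n})_{n}$ be a dense sequence, and obtain $\phi_{i,k}$ from
  Lemma \ref{lemma:smoothing} with $F=\{f_{1},\ldots,f_{k}\}$ and
  $\delta=1/k$.
\end{proof}

\begin{lemma} \label{lemma:regular}
  There is a non-degenerate representation $L$ of $D$ on
  $L^{2}(G,\lambda_{0}) \oplus L^{2}(G,\lambda_{1})$ such that
  $L(f_{ij})$ sends $g \odot a \in L^{2}(G,\lambda_{j})$ to $(f
  \ast_{j} g) \odot a \in L^{2}(G,\lambda_{i})$ and vanishes on the
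  other summand.
\end{lemma}
\begin{proof}
  Associativity in $\mathcal{D}$ gives $(f \ast_{j} g)^{*} \ast_{i} h
  = g^{*} \ast_{j} (f^{*} \ast_{i} h)$ for all $f,g,h \in C_{c}(G)$.
  So the stated formula defines a $*$-representation of $\mathcal{D}$
  on the algebraic tensor products. For $\xi \in C_{c}(G) \odot
  C_{0}(Y)$, viewed in the summand with index $j$, we get
  \[
    \|L(f_{ij})\xi\|^{2} = \|\langle \xi | L_{\lambda_{j}}(f^{*}
    \ast_{i} f)\xi \rangle_{\lambda_{j}}\| \leq \|f_{ij}\|^{2}
    \|\xi\|^{2}.
  \]
  Thus $L$ passes to the completed modules and is bounded on each of
  the four corners, so that it extends to $D$. Finally, the square of
  the norm of $g \odot a$ in $L^{2}(G,\lambda_{j})$ is at most
  $\|g\|_{\infty}\|g\|_{I}\|a\|^{2}$. Hence Lemma
  \ref{lemma:smoothing} shows that $g \odot a$ is a limit of vectors
  of the form $L(\phi_{jj})(g \odot a)$.
\end{proof}

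\begin{proof}[Proof of Theorem \ref{theorem:main}]
  1. We apply Lemma \ref{lemma:modules} to the Hilbert modules
  $E_{i}=p_{i}Dp_{0}$ over $C=p_{0}Dp_{0}$. With the sequences of
  Lemma \ref{lemma:sequences}, put $\xi_{i,n} = (f_{n})_{i0}$. By
  \eqref{eq:norm}, these elements span a dense subspace of $E_{i}$.
  For $\{i,j\}=\{0,1\}$, let $S_{i,k} \colon E_{i} \to E_{j}$ be left
  multiplication by $(\phi_{i,k})_{ji} \in p_{j}Dp_{i}$. This operator
  is adjointable, and \eqref{eq:matrices} and \eqref{eq:norm} give
  \[
    \|S_{i,k}\xi_{i,n} - \xi_{j,n}\| = \|(\phi_{i,k} \ast_{i} f_{n} -
    f_{n})_{j0}\| \leq \|\phi_{i,k} \ast_{i} f_{n} - f_{n}\|_{I} \to 0
    \quad (k \to \infty).
  \]
  So there is a unitary $E_{0} \to E_{1}$. Since $p_{0}$ is full, left
  multiplication identifies $D$ with the compact operators and $M(D)$
  with the adjointable operators on $Dp_{0} = E_{0} \oplus E_{1}$, and
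  $p_{i}$ becomes the projection onto $E_{i}$. The unitary, extended
  by zero on $E_{1}$, is the required element $v$. If $w$ is a second
  one, then $wv^{*}$ is a unitary multiplier of $p_{1}Dp_{1}$, and
  $waw^{*} = (wv^{*})\Phi(a)(wv^{*})^{*}$ for all $a \in p_{0}Dp_{0}$.

  2. Extend the representation $L$ of Lemma \ref{lemma:regular} to
  $M(D)$. Then $L(p_{i})$ is the projection onto
  $L^{2}(G,\lambda_{i})$, and $p_{i}Dp_{i}$ acts on this summand by
  $L_{\lambda_{i}}$. Hence $L(v)$ restricts to a unitary $V$ with the
  stated property.
\end{proof}

\section{Relations to other constructions}

\paragraph{Twisted groupoid algebras}
A \emph{twist} over $G$ is a central extension $G^{0} \times \T \to
\Sigma \to G$ of topological groupoids in which $\Sigma \to G$ is a
locally trivial principal $\T$-bundle. The groupoid $\Sigma$ satisfies
our standing assumptions, and together with the normalised Haar
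measure of $\T$, each $\lambda_{i}$ determines a Haar system
$\sigma_{i}$ on $\Sigma$. The twisted algebras
$C^{*}(G,\Sigma,\lambda_{i})$ and $C^{*}_{r}(G,\Sigma,\lambda_{i})$
are the closures in $C^{*}(\Sigma,\sigma_{i})$ and
$C^{*}_{r}(\Sigma,\sigma_{i})$, respectively, of the space of all $f
\in C_{c}(\Sigma)$ with $f(z\eta)=zf(\eta)$ for $z \in \T$ and $\eta
\in \Sigma$.

\begin{proposition}
  $C^{*}(G,\Sigma,\lambda_{0}) \cong C^{*}(G,\Sigma,\lambda_{1})$ and
  $C^{*}_{r}(G,\Sigma,\lambda_{0}) \cong
  C^{*}_{r}(G,\Sigma,\lambda_{1})$.
\end{proposition}
\begin{proof}
  Form $D$, $v$ and $\Phi$ for $(\Sigma,\sigma_{0},\sigma_{1})$. The
  formula $(Pf)(\eta) = \int_{\T} \overline{z} f(z\eta) \, dz$ defines
  an idempotent map from $C_{c}(\Sigma)$ onto the space above, and
  \[
    P(f^{*}) = (Pf)^{*}, \qquad P(f \ast_{i} g) = (Pf) \ast_{i} g = f
    \ast_{i} (Pg).
  \]
  Applied to each matrix entry, $P$ therefore defines a central
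  projection $q \in M(D)$ with $qp_{i}Dp_{i} =
  C^{*}(G,\Sigma,\lambda_{i})$. As $v$ commutes with $q$, the
  isomorphism $\Phi$ maps one of these algebras onto the other. By
  part 2 of Theorem \ref{theorem:main}, it also identifies their
  images in the reduced algebras.
\end{proof}

\paragraph{Crossed products}
Let $\alpha$ be an action of $G$ on an upper semicontinuous
$C^{*}$-bundle $\mathcal{C}$ over $G^{0}$ whose section algebra $C$ is
separable. As in \cite{mw}, the full crossed product $C
\rtimes_{\lambda_{i}} G$ is a completion of the span $\Gamma$ of the
compactly supported continuous sections of $r^{*}\mathcal{C}$ over
open Hausdorff sets, with the operations
\[
  (F \ast_{i} F')(\eta) = \int F(\gamma)
  \alpha_{\gamma}(F'(\gamma^{-1}\eta)) \,
  d\lambda_{i}^{r(\eta)}(\gamma), \qquad F^{*}(\eta) =
  \alpha_{\eta}(F(\eta^{-1})^{*}).
\]
The equivalence theorem \cite[Theorem 5.5]{mw} holds in this
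generality. It provides a linking algebra with full corners $C
\rtimes_{\lambda_{i}} G$ in which \eqref{eq:matrices} and
\eqref{eq:norm} are valid for sections in $\Gamma$, with absolute
values replaced by the norms of the fibres in the definition of
$\|\cdot\|_{I}$.

\begin{proposition}
  $C \rtimes_{\lambda_{0}} G \cong C \rtimes_{\lambda_{1}} G$.
\end{proposition}
\begin{proof}
  The first part of the proof of Theorem \ref{theorem:main} applies
  once we have an analogue of Lemma \ref{lemma:sequences} for
  $\Gamma$. For $f \in C_{c}(G)$ and $c \in C$, define $fc, cf \in
  \Gamma$ by
  \[
    (fc)(\eta) = f(\eta)\alpha_{\eta}(c(s(\eta))), \qquad
    (cf)(\eta) = f(\eta)c(r(\eta)).
  \]
  Both have norm at most $\|f\|_{I}\|c\|$. A section supported in an
  open Hausdorff set agrees at any given point with a section of
  either type. By upper semicontinuity of the norm, a partition of
  unity and \eqref{eq:uniform}, the sections of either type thus span
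  a $\|\cdot\|_{I}$-dense subspace of $\Gamma$.

  Let $(c_{m})_{m}$ be dense in $C$ and let $(e_{k})_{k}$ be a
  contractive approximate unit of $C$. The countably many sections
  $f_{n}c_{m}$ have dense span. Write $e_{k}F$ for the section $\eta
  \mapsto e_{k}(r(\eta))F(\eta)$. Then $\|e_{k}F - F\|_{I} \to 0$ for
  $F=cf$, and hence for all $F \in \Gamma$. Since $\alpha$ is an
  action,
  \[
    (e_{k}\phi_{i,k}) \ast_{i} (f_{n}c_{m}) = e_{k}\big((\phi_{i,k}
    \ast_{i} f_{n})c_{m}\big),
  \]
  and the distance of this section from $f_{n}c_{m}$ is at most
  \[
    \|\phi_{i,k} \ast_{i} f_{n} - f_{n}\|_{I}\|c_{m}\| +
    \|e_{k}(f_{n}c_{m}) - f_{n}c_{m}\|_{I},
  \]
  which tends to $0$ as $k \to \infty$.
\end{proof}

\paragraph{Pair groupoids}
Two elementary examples show where Theorem \ref{theorem:main} stops.
Let $Z$ be a compact Hausdorff space, not necessarily second
countable. Each Radon probability measure $\mu$ on $Z$ with full
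support gives a Haar system $\lambda_{\mu} = (\delta_{x} \times
\mu)_{x}$ on the pair groupoid $Z \times Z$. If $g$ and $h$ range over
a finite-dimensional subspace of $C(Z)$, the functions $(x,y) \mapsto
g(x)\overline{h(y)}$ span a matrix algebra. The union of these
algebras is dense in $C(Z \times Z)$. Hence the full and the reduced
algebra both equal the algebra of compact operators on $L^{2}(Z,\mu)$,
and $C(Z)$ acts on it by multiplication operators.

\begin{proposition}
  \begin{enumerate}
  \item There is a compact Hausdorff groupoid, not second countable,
    with two Haar systems whose $C^{*}$-algebras are not isomorphic.
  \item There is a compact metrisable groupoid $G$ with two Haar
    systems such that no isomorphism between their $C^{*}$-algebras
    commutes with the multipliers in $C(G^{0})$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  1. The compact group $Z=(\mathbb{Z}/2)^{\mathbb{R}}$ has a countable
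  dense subset by the Hewitt--Marczewski--Pondiczery theorem. So it
  carries a purely atomic probability measure $\nu$ with full support,
  and $L^{2}(Z,\nu)$ is separable. For the Haar measure $\mu$, the
  space $L^{2}(Z,\mu)$ contains uncountably many orthonormal
  characters. Thus $C^{*}(Z \times Z,\lambda_{\nu})$ is separable and
  $C^{*}(Z \times Z,\lambda_{\mu})$ is not.

  2. Take $Z=[0,1]$, Lebesgue measure $\mu$, and a purely atomic $\nu$
  with full support. An isomorphism between the algebras of compact
  operators is implemented by a unitary $L^{2}(Z,\mu) \to
  L^{2}(Z,\nu)$. This unitary cannot intertwine the operators of
  multiplication by the coordinate function, because one of them has
  eigenvectors and the other has none.
\end{proof}

\end{document}
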